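\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{Tame representations of quantum affine algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible finite-dimensional module over a quantum affine algebra of any type, untwisted or twisted, is tame if and only if it is thin. This confirms an expectation of Brito and Mukhin. We list the Drinfeld polynomials of all such modules and write their $q$-characters as sums over the ideals of explicit coloured posets.
\end{abstract}

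\maketitle

\section{Introduction}

A finite-dimensional module over a quantum affine algebra is called tame if the Cartan currents are diagonalizable on it, and thin if their joint generalized eigenspaces are lines. A thin module has a distinguished basis, and one can hope for a closed formula for its $q$-character. It is therefore natural to ask which irreducible modules have these properties.

The answer is known in two types. Type $A$ goes back to Nazarov and Tarasov \cite{NT}. In type $B$, Brito and Mukhin \cite{BM}, building on the paths of \cite{MY}, showed that the tame irreducible modules are the tensor products of extended snake modules and that they are thin. They expected tameness and thinness to be equivalent in every type. The thin fundamental modules of types $C$, $F_4$, $G_2$ were determined by Hernandez \cite{H04,H05}. More recently, Freitas and Mukhin \cite{FrM} classified the thin locally finite irreducible modules of quantum toroidal $\mathfrak{gl}_n$.

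In this paper we treat all types. We first prove the equivalence by a uniform argument which needs no classification, see Theorem \ref{t:equiv}. The same argument attaches to each tame irreducible module a coloured poset, a heap, whose ideals index a basis. It follows that these modules are special and anti-special.

We then classify them, see Theorem \ref{t:main}. Write the highest monomial as a product of fundamental ones, ordered by the spectral parameter. The module is tame exactly when every factor and every pair of consecutive factors is tame, and the possibilities are tabulated in Section \ref{s:def}. To our knowledge the list is new in types $C$, $D$, $E$, $F$, $G$. The row of type $B$ is taken from \cite{BM}. The twisted algebras reduce to the simply laced ones, see Theorem \ref{t:tw}.

Several ideas come from elsewhere. The splitting of currents into $\ell$-root operators is studied in \cite{Y}. Matching simple poles with addable and removable elements is the principle behind the crystal representations of quiver Yangians \cite{LY,BY}, and simple poles are also central in \cite{FrM}. Heaps are due to Viennot \cite{V}, and our use of them is modelled on the homogeneous representations of Kleshchev and Ram \cite{KR}. The quiver is that of \cite{HL}. For minuscule heaps inside repetition quivers see \cite{GPT}.

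The paper is organized as follows. Section \ref{s:back} fixes the notation. In Section \ref{s:heaps} we prove that tame modules are thin. In Section \ref{s:adm} we define admissible sequences and show that they give tame modules. Section \ref{s:tame} contains the converse, and Section \ref{s:tw} deals with twisted algebras.

\section{Background}\label{s:back}

\subsection{Cartan data}
Let $\g$ be a complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$. Nodes are numbered as in \cite{Bou}, except that in $G_2$ node $1$ is long. Let $r_i$ be the coprime positive integers for which $b_{ij}=r_ic_{ij}$ is symmetric. Define $i^*$ by $\omega_{i^*}=-w_0\omega_i$, and put $\kappa=h^\vee\max_i r_i$, where $h^\vee$ is the dual Coxeter number. Fix $q\in\C^*$, not a root of unity, and put $q_i=q^{r_i}$.

\subsection{Quantum affine algebras}
We use the Drinfeld generators $x^\pm_{i,n}$, $h_{i,n}$, $k_i^{\pm1}$ of $U_q(\hat\g)$. All modules are finite-dimensional of type 1. On them the coefficients of the series
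$\phi_i^\pm(z)=k_i^{\pm1}\exp\bigl(\pm(q_i-q_i^{-1})\sum_{n>0}h_{i,\pm n}z^{\pm n}\bigr)$ commute, $k_ix_{j,l}^\pm k_i^{-1}=q^{\pm b_{ij}}x^\pm_{j,l}$, and
\begin{equation}\label{e:rel}
[h_{j,n},x^\pm_{i,l}]=\pm\frac{[nc_{ji}]_{q_j}}{n}\,x^\pm_{i,n+l},\qquad
[x^+_{i,n},x^-_{j,l}]=\delta_{ij}\frac{\phi^+_{i,n+l}-\phi^-_{i,n+l}}{q_i-q_i^{-1}}.
\end{equation}

\subsection{Representations and $q$-characters}
The joint eigenvalues of the $\phi^\pm_i(z)$, or $\ell$-weights, are encoded by monomials $M=\prod Y_{i,a}^{u_{i,a}(M)}$, see \cite{FR}. The eigenvalue of $\phi_i^\pm(z)$ is the expansion in $z^{\pm1}$ of
$$\psi_i^M(z)=\prod_a\Bigl(q_i\frac{1-q_i^{-1}az}{1-q_iaz}\Bigr)^{u_{i,a}(M)}.$$
The $q$-character $\chi_q(V)$ is the sum of the $\ell$-weights of $V$ with multiplicities. The irreducible modules are the highest $\ell$-weight modules $L(m)$, where $m$ is dominant, that is, has no negative exponent. A module is \emph{special} (\emph{anti-special}) if its $q$-character has just one dominant (anti-dominant) monomial. Put
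$$A_{i,a}=Y_{i,aq_i^{-1}}Y_{i,aq_i}\prod_{j\neq i}\ \prod_{n=1}^{-c_{ji}}Y^{-1}_{j,aq^{2n-1+c_{ji}}}.$$
These monomials are multiplicatively independent. We use the following known facts.

\begin{enumerate}
\item[(Q1)] The lowest monomial of $L(\prod Y_{i,a})$ is $\prod Y^{-1}_{i^*,aq^\kappa}$ \cite[Section 6]{FM}.
\item[(Q2)] Let $M$ be a monomial of a thin irreducible $U_q(\hat{\mathfrak{sl}}_2)$-module. Then all $|u_{1,a}(M)|\le1$. Moreover, $MA_{1,a}^{-1}$ is a monomial of that module if and only if $u_{1,aq^{-1}}(M)=1$ and $u_{1,aq}(M)=0$ \cite[Lemma 3.1]{MY}.
\item[(Q3)] All fundamental modules of type $C_N$ are thin \cite[Theorem 3.5]{H05}, and so are those of type $G_2$ \cite[Appendix]{H04}. In type $F_4$ the fundamental modules at nodes $1,4$ are thin and the other two are not \cite[Section 8]{H05}.
\end{enumerate}

\subsection{Colours and heaps}
A \emph{colour} is a pair $s=(i,a)\in I\times\C^*$. Draw an arrow $(j,a)\to(i,aq^{-b_{ij}})$ whenever $b_{ij}\ne0$. This quiver has no loops or $2$-cycles. Two colours are \emph{linked} if they are equal or joined by an arrow.

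For $s=(i,a)$ let $\pi_s(M)=u_{i,aq_i^{-1}}(M)-u_{i,aq_i}(M)$. This is the order of the pole of $\psi_i^M$ at $z=a^{-1}$. We say that $M$ \emph{has simple poles} if all $\pi_s(M)\le1$. We have
\begin{equation}\label{e:pi}
\psi_i^{A_{j,a}^{-1}}(z)=\frac{q^{-b_{ij}}-az}{1-q^{-b_{ij}}az},\qquad
\pi_t(A_s^{-1})=\begin{cases}1&\text{if } s\to t,\\-1&\text{if } t\to s,\\0&\text{otherwise.}\end{cases}
\end{equation}

For words in the colours, write $w\sim w'$ if they differ by exchanges of neighbouring unlinked letters. We say that $w$ \emph{ends in} $s$ if $w\sim w's$ for some $w'$. The \emph{heap} of a word is the set of its positions, with the order generated by $p<p'$ whenever $p$ precedes $p'$ and their colours $\bar p,\bar p'$ are linked. The linear extensions of the heap of $w$ are the words equivalent to $w$. The heap of a concatenation is written $P*P'$, so that $P$ is an ideal of $P*P'$. Ideals are closed downwards. An element is \emph{removable} from an ideal $J$ if it is maximal in $J$, and \emph{addable} to $J$ if it is minimal in the complement.

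Put $m_J=m\prod_{p\in J}A_{\bar p}^{-1}$, and define $m_w$ likewise for a word $w$. Elements of one colour form a chain, so $m_J$ determines $J$.

\section{Thin modules and heaps}\label{s:heaps}

\subsection{First properties}
For $g=\sum g_nX^n\in\C[X^{\pm1}]$ put $x_i^\pm[g]=\sum g_nx^\pm_{i,n}$.

\begin{lemma}\label{l:split}
Let $v\in V$ be a joint eigenvector of $\ell$-weight $M$. The set $\mathfrak a=\{g: x_i^\pm[g]v=0\}$ is a nonzero ideal. If $\mathfrak a$ is radical, then $x_{i,n}^\pm v=\sum_a a^nv_a$ for unique vectors $v_a$, and each nonzero $v_a$ is a joint eigenvector of $\ell$-weight $MA_{i,a}^{\pm1}$. If $V$ is tame, then $\mathfrak a$ is radical and $M$ has simple poles.
\end{lemma}
\begin{proof}
By \eqref{e:rel}, $h_{j,n}$ acts on the vectors $x_i^\pm[g]v$ by multiplying $g$ by $\eta\pm n^{-1}[nc_{ji}]_{q_j}X^n$, where $\eta$ is its eigenvalue on $v$. Taking $j=i$ and $n=\pm1$, we see that $\mathfrak a$ is an ideal, and that it is radical if $h_{i,1}$ is diagonalizable. For radical $\mathfrak a$, interpolation gives the $v_a$, and \eqref{e:pi} identifies their $\ell$-weights.

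If $V$ is tame, then $[x^+_{i,n},x^-_{i,0}]v$ is therefore a combination of geometric sequences in $n$. A pole of order $e$ at $a^{-1}$ contributes $a^n$ times a polynomial of degree $e-1$ in $n$ to $\phi^+_{i,n}-\phi^-_{i,n}$. Hence $e\le1$.
\end{proof}

Suppose $M$ has simple poles. Then the eigenvalue of $(\phi^+_{i,n}-\phi^-_{i,n})/(q_i-q_i^{-1})$ is $\sum_a\rho_{i,a}(M)a^n$, where $\rho_{i,a}(M)$ is the value of $(1-az)\psi_i^M(z)/(q_i-q_i^{-1})$ at $z=a^{-1}$. So $\rho_s(M)\ne0$ exactly when $\pi_s(M)=1$. If no arrow joins $s$ and $t$, then \eqref{e:pi} gives nonzero constants $\gamma_{st}$, independent of $M$, with
\begin{equation}\label{e:gamma}
\rho_s(MA_t^{-1})=\gamma_{st}\rho_s(M),\qquad\gamma_{st}\gamma_{ts}=1,\qquad\gamma_{ss}=-1 .
\end{equation}

\subsection{Legal words}
Fix a dominant $m$. The empty word is \emph{legal}. A word $ws$ is \emph{legal} if $w$ is legal, $\pi_s(m_w)\ge1$, and $w$ does not end in $s$. By \eqref{e:pi}, legality is invariant under $\sim$. Also by \eqref{e:pi},
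\begin{equation}\label{e:two}
\text{if $ws$ and $wt$ are legal and $s\to t$, then $\pi_t(m_{ws})\ge2$.}
\end{equation}

Let $V=L(m)$, with highest vector $v_\emptyset$. Let $V^d$ be the span of the products of $d$ generators $x^-_{i,n}$ applied to $v_\emptyset$. A vector of $V^d$, $d>0$, which is killed by all $x^+_{i,n}$ is zero.

\begin{prop}\label{p:words}
Assume that $m_w$ has simple poles for all legal $w$ of length at most $d$. Then there are operators $f_s$ on $V^0\oplus\dots\oplus V^d$ and $e_s$ on $V^0\oplus\dots\oplus V^{d+1}$ such that $x^-_{i,n}=\sum_aa^nf_{i,a}$ and $x^+_{i,n}=\sum_aa^ne_{i,a}$. Put $v_{ws}=f_sv_w$. For words of length at most $d+1$ the following hold.
\begin{enumerate}
\item[(i)] The vector $v_w$ is nonzero if and only if $w$ is legal. It is then a joint eigenvector of $\ell$-weight $m_w$. Equivalent words give proportional vectors.
\item[(ii)] Let $w$ be legal. If $w\sim w't$, then $e_tv_w$ is a nonzero multiple of $v_{w'}$. If $w$ does not end in $t$, then $e_tv_w=0$.
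\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $d$. The space $V^d$ is spanned by the $v_w$ with $w$ legal of length $d$. For such a word,
$$x^+_{j,n}\,x_i^-[g]\,v_w=\sum_{a,b}g(a)\,b^n\bigl(f_{i,a}e_{j,b}+\delta_{ij}\delta_{ab}\,\rho_{i,a}(m_w)\bigr)v_w .$$
If $g$ vanishes on a suitable finite set, the right side is zero for all $j,n$, and so $x_i^-[g]v_w=0$. Thus Lemma \ref{l:split} defines $f_sv_w$. Choosing $g$ by interpolation, we see that the $e_t$ are defined on $V^{d+1}$ and that
\begin{equation}\label{e:ef}
e_tf_sv_w=f_se_tv_w+\delta_{st}\rho_s(m_w)v_w .
\end{equation}

Suppose no arrow joins $s$ and $t$, and put $Z=f_sf_t-\gamma_{st}f_tf_s$. By \eqref{e:ef} and \eqref{e:gamma}, every $e_{t'}$ commutes with $Z$ on $V^{d-1}$. Inductively $Z$ vanishes on $V^{d-2}$, hence it vanishes on $V^{d-1}$. In particular $f_s^2=0$ there, and equivalent words give proportional vectors.

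Now consider $ws$, where $w$ is legal of length $d$. If $w$ ends in $s$, then $v_{ws}=0$. Otherwise $e_sv_w=0$, so
\begin{equation}\label{e:back}
e_sv_{ws}=\rho_s(m_w)v_w,
\end{equation}
which is nonzero exactly when $ws$ is legal.

Suppose that $e_tv_{ws}=f_se_tv_w\neq0$ for some $t\ne s$. By induction, $w\sim w't$ and $w's$ is legal. The words $w's$ and $w't$ have length $d$, so $s$ and $t$ are unlinked by \eqref{e:two}. Hence $\pi_s(m_w)=\pi_s(m_{w'})=1$. Thus $ws$ is legal, and it ends in $t$.

Consequently, if $ws$ is not legal, all $e_t$ kill $v_{ws}$ and $v_{ws}=0$. This proves (i) and the last statement of (ii). The first statement of (ii) is \eqref{e:back} applied to $w't$.
\end{proof}

\subsection{Tame modules are thin}
A finite heap $P$ is an \emph{$m$-heap} if, for every ideal $J$, the monomial $m_J$ has simple poles, and for every colour $s$ the number of elements of colour $s$ addable to or removable from $J$ equals $\max(\pi_s(m_J),0)$.

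\begin{thm}\label{t:equiv}
For a dominant monomial $m$ the following are equivalent.
\begin{enumerate}
\item[(i)] $L(m)$ is tame.
\item[(ii)] $L(m)$ is thin.
\item[(iii)] $m_w$ has simple poles for every legal word $w$.
\item[(iv)] There is an $m$-heap.
\end{enumerate}
In this case the $m$-heap $P(m)$ is unique, the legal words are the linear extensions of its ideals, and $\chi_q(L(m))=\sum_Jm_J$, summed over the ideals of $P(m)$.
\end{thm}
\begin{proof}
Clearly (ii) implies (i). Assume (i). A shortest counterexample $w$ to (iii) has $v_w\ne0$ by Proposition \ref{p:words}, contrary to Lemma \ref{l:split}. So (i) implies (iii).

Assume (iii). Proposition \ref{p:words} applies for all $d$, so there is a legal word $W$ of maximal length. If $ws$ and $wt$ are legal and $s\ne t$, then $s,t$ are unlinked by \eqref{e:two}, and therefore $wts$ is legal.

Suppose that $W\sim wt_1\cdots t_k$ and that $ws$ is legal. Apply the last remark to $t_1,t_2,\dots$ in turn. Since $Ws$ is not legal, some $t_j$ equals $s$, with $t_1,\dots,t_{j-1}$ unlinked to $s$. So $W\sim wsw'$ for some $w'$. By induction, the legal words are exactly the linear extensions of the ideals of the heap $P$ of $W$. Hence $L(m)$ is spanned by one nonzero vector $v_J$ for each ideal $J$. These have distinct $\ell$-weights $m_J$, which gives (ii) and the character formula.

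If an element of colour $s$ is removable from $J$, then $\pi_s(m_J)=1$ because $\pi_s(A_s)=0$, and no element of colour $s$ is addable. If none is removable, then one is addable exactly when $\pi_s(m_J)=1$. So $P$ is an $m$-heap.

Finally, given an $m$-heap, induction on length shows that the legal words are the linear extensions of its ideals. This proves that (iv) implies (iii), as well as uniqueness.
\end{proof}

Call $(i,a)$ a \emph{move} for $M$ if $u_{i,aq_i^{-1}}(M)=1$ and $u_{i,aq_i}(M)=0$. Making the move replaces $M$ by $MA_{i,a}^{-1}$.

\begin{cor}\label{c:moves}
Let $L(m)$ be tame. Its restriction to any diagram subalgebra is semisimple. All exponents of the monomials $m_J$ lie in $\{0,\pm1\}$, and the colours addable to $J$ are exactly the moves for $m_J$. The module $L(m)$ is special and anti-special.
\end{cor}
\begin{proof}
Fix $K\subset I$ and an ideal $J$. Consider the ideals obtained from $J$ by adding and removing elements lying over $K$. The corresponding vectors span a submodule for the subalgebra attached to $K$. Their $\ell$-weights for this subalgebra are distinct, and every step is reversible by Proposition \ref{p:words}. So the submodule is thin and irreducible.

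Taking $K=\{i\}$ and using (Q2) gives the second statement. A removable element of colour $(i,a)$ then forces $u_{i,aq_i}(m_J)=-1$. So $m_J$ is dominant only for $J=\emptyset$, and anti-dominant only for $J=P(m)$.
\end{proof}

Thus a sequence of moves from $m$ that produces an exponent $\geq 2$ shows that $L(m)$ is not tame. If $L(m)$ is tame, any sequence of moves from $m$ to the lowest monomial is a word for $P(m)$.

\subsection{A reduction of the problem}\label{s:red}
Choose $\xi_i\in\Z/2$ with $\xi_i-\xi_j\equiv\min(r_i,r_j)$ for adjacent nodes, and let $\X=\{(i,k)\in I\times\Z:k\equiv\xi_i\}$. For $c\in\C^*/q^{2\Z}$, call the set of variables $Y_{i,cq^k}$ and colours $(i,cq^{k+r_i})$, $(i,k)\in\X$, a \emph{block}. The blocks partition the variables and the colours, and no arrow joins different blocks. By Theorem \ref{t:equiv}(iii), $L(m)$ is tame if and only if the factor of $m$ in every block gives a tame module. In that case $P(m)$ is the disjoint union of their heaps.

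Until Section \ref{s:tw} we therefore work in one block. We write $Y_{i,k}$ for $Y_{i,cq^k}$, and $(j,l)$ or $j_l$ for the colour $(j,cq^l)$; we call $l$ its \emph{level}. The arrows are
$$(i,l)\to(i,l-2r_i),\qquad (i,l)\to(j,l+\max(r_i,r_j))\quad\text{for $j$ adjacent to $i$}.$$
A common shift of all spectral parameters does not affect tameness, and we make such shifts freely.

\subsection{Duality and segments}
For $m=\prod Y_{i_t,k_t}$ define the \emph{dual} monomial $\hat m=\prod Y_{i_t,-k_t}$.

\begin{lemma}\label{l:dual}
If $L(m)$ is tame, so is $L(\hat m)$. The heap $P(\hat m)$ is $P(m)$ with the order reversed and the colours changed by $\theta(j,l)=(j^*,\kappa-l)$.
\end{lemma}
\begin{proof}
Define $\theta$ on monomials by $Y_{j,l}\mapsto Y^{-1}_{j^*,\kappa-l}$. Then $\theta(A_s)=A_{\theta s}^{-1}$ and $\pi_{\theta s}(\theta M)=\pi_s(M)$. Also $\theta$ reverses the arrows, and by (Q1) it sends the lowest monomial of $L(m)$ to $\hat m$. So the heap described is an $\hat m$-heap.
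\end{proof}

\begin{lemma}\label{l:seg}
Let $m=m'm''$, where the variables $Y_{i,k}$ of $m'$ have $k\le k_0$ and those of $m''$ have $k\ge k_0$. If $L(m)$ is tame, then so are $L(m')$ and $L(m'')$, and $P(m)=P(m'')*P(m')$. All colours $(j,l)$ of $P(m'')$ satisfy $l-r_j\ge k_0$.
\end{lemma}
\begin{proof}
Call $Y_{j,k}$ \emph{late} if $k>k_0$ or if it divides $m''$. Call the colour $(j,l)$ late if $Y_{j,l-r_j}$ is late. No variable of $m'$ is late, since $m$ is squarefree by Corollary \ref{c:moves}. If $s$ is late, then $A_s$ involves only late variables.

Let $P''$ be the largest ideal of $P(m)$ with late colours, and let $J\subset P''$ be an ideal. Then $m_J=m'm''_J$, and $m''_J$ involves only late variables. For late $s$ we have $\pi_s(m''_J)=\pi_s(m_J)$, and an addable element of colour $s$ belongs to $P''$.

Suppose $s=(j,l)$ is not late and $\pi_s(m''_J)\ge1$. Then $u_{j,l+r_j}(m_J)=-1$ and $u_{j,l-r_j}(m_J)\ge0$. So $s$ is a pole of $m_J$ which is not a move. Hence $J$ has a removable element of colour $s$, which is absurd. Therefore $P''$ is an $m''$-heap.

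By duality, $L(m')$ is tame and $P(m')$ is an upward closed subset of $P(m)$. By (Q1), the number of elements of a given colour in $P(m)$ is the sum of the numbers in $P(m')$ and $P(m'')$. These elements form a chain, so the two subsets are complementary.
\end{proof}

When $L(Y_{i,k})$ is tame we write $P_{i,k}=P(Y_{i,k})$. It has a unique minimal element, its \emph{source}, of colour $(i,k+r_i)$, and a unique maximal element. Lemmas \ref{l:seg} and \ref{l:dual} give
\begin{equation}\label{e:range}
k+r_j\le l\le k+\kappa-r_j\qquad\text{for all colours $(j,l)$ of }P_{i,k}.
\end{equation}

\section{Admissible sequences}\label{s:adm}

\subsection{Definition}\label{s:def}
Let $(i,k),(j,k')\in\X$ and $\Delta=k'-k\ge0$. The pair is \emph{admissible} if $i,j$ are among the nodes listed below and $\Delta$ satisfies the stated condition. In type $B_N$ we put $\delta=\delta_{iN}+\delta_{jN}$.

\medskip
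\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|l}
type&nodes&condition\\\hline
$A_N$&all&$\Delta\ge|i-j|+2$\\\hline
$B_N$&all&$\Delta\ge4+2|i-j|-\delta$ and $\Delta\equiv2(i-j)-\delta\pmod4$,\\
&&or $\Delta\ge2N+2+2|N-i-j|-\delta$\\\hline
$C_N$&all&$\Delta\ge2N+4-i-j$, or $i=j=1$ and $\Delta=2$\\\hline
$D_N$&$1,N-1,N$&$i=j=1$: $\Delta=2$ or $\Delta\ge2N-2$\\
&&exactly one of $i,j$ is $1$: $\Delta\ge N$\\
&&$i,j\ne1$: $0<\Delta\equiv2+2|i-j|\pmod 4$, or $\Delta\ge2N-2$\\\hline
$E_6$&$1,6$&$i=j$: $\Delta=2$ or $\Delta\ge8$;\quad $i\ne j$: $\Delta=6$ or $\Delta\ge12$\\\hline
$E_7$&$7$&$\Delta\in\{2,10\}$ or $\Delta\ge18$\\\hline
$E_8$&none&\\\hline
$F_4$&$1,4$&$i=j=1$: $\Delta\in\{4,10,12\}$ or $\Delta\ge16$\\
&&$i\neq j$: $\Delta=8$ or $\Delta\ge14$;\quad $i=j=4$: $\Delta=12$ or $\Delta\ge18$\\\hline
$G_2$&all&$\Delta=4+i+j$ or $\Delta\ge8+i+j$
\end{tabular}
\end{center}
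\medskip

A sequence $(i_t,k_t)_{1\le t\le T}$ in $\X$ with $k_1\le\dots\le k_T$ is \emph{admissible} if all $i_t$ are listed nodes and all consecutive pairs are admissible. The $k_t$ then increase strictly. The table is symmetric in $i,j$, so the dual sequence $(i_T,-k_T),\dots,(i_1,-k_1)$ is admissible too. The aim of this section is the following.

\begin{thm}\label{t:suff}
If $(i_t,k_t)$ is admissible, then $L(\prod_tY_{i_t,k_t})$ is tame.
\end{thm}

In type $B$ this is proved in \cite{BM}. For the other types we give a general criterion and then verify it.

\subsection{Stacking heaps}
The \emph{targets} of an element $p'$ of a heap are the colour $\bar p'$ and the colours $t$ with $\bar p'\to t$. Let $k_1<\dots<k_T$, and let $y_t=Y_{i_t,k_t}$ give tame modules with heaps $P_t$. Call the sequence \emph{shielded} if the following holds in $P_T*\dots*P_1$:
\begin{equation}\label{e:shield}
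\begin{gathered}
\text{if $p'\in P_u$, $p\in P_v$, $u<v$, and $\bar p$ is a target of $p'$,}\\
\text{then $p<p''<p'$ for some $p''\in P_u$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:stack}
If a sequence and its dual are shielded, then $P_T*\dots*P_1$ is a $y_1\cdots y_T$-heap.
\end{lemma}
\begin{proof}
Put $E=P_1$, $y=y_1$, $F=P_T*\dots*P_2$ and $m=y_2\cdots y_T$. By induction $F$ is an $m$-heap. By \eqref{e:range} and (Q1), $\pi_s(y)=0$ for all colours $s$ of $F$, and $\pi_s(m_F)=0$ for all colours $s$ of $E$.

Let $J\sqcup K$ be an ideal of $F*E$, with $J\subset F$ and $K\subset E$. Fix a colour $s$ and put $\pi=\pi_s(m_J)+\pi_s(y_K)$. If neither summand is $1$, then $\pi\le0$ and no element of colour $s$ is addable or removable.

Suppose $\pi_s(y_K)=1$. Let $p'\in E$ be the element of colour $s$ addable to or removable from $K$. All elements of $E$ strictly below $p'$ are in $K$. By \eqref{e:shield}, all $p\in F$ with $\bar p=s$ or $s\to\bar p$ are in $J$. Since $\pi_s(m_F)=0$, formula \eqref{e:pi} gives
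$$\pi_s(m_J)=-\#\{p\in F\setminus J:\bar p\to s\}\le0 .$$
So no element of $F$ of colour $s$ is addable or removable. Moreover $\pi\le1$, with equality exactly when $J$ contains every element of $F$ linked to $s$. If $p'\in K$, this condition holds and $p'$ is removable from $J\sqcup K$. If $p'\notin K$, it holds exactly when $p'$ is addable to $J\sqcup K$.

The case $\pi_s(m_J)=1$ is obtained by reversing the order and the arrows. It uses $\pi_s(y)=0$ and the shielding of the dual sequence.
\end{proof}

It now suffices to show that admissible sequences are shielded. Segments of admissible sequences are admissible, so we may take $u=1$ in \eqref{e:shield}. Call a target of $p'\in P_1$ \emph{exposed} if it is linked to no $p''<p'$ in $P_1$. Only exposed targets need to be checked.

\subsection{Simply laced types}
Let $d(i,j)$ be the distance in the Dynkin diagram, and let $h$ be the Coxeter number. Put $\tau(j,l)=(j,l-2)$, and write $(i,a)\preceq(j,b)$ if $b-a\ge d(i,j)$. Intervals $[\,\cdot\,,\cdot\,]$ refer to $\preceq$.

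\begin{lemma}\label{l:min}
The module $L(Y_{i,k})$ is tame if and only if $\omega_i$ is minuscule. In that case no colour repeats in $P_{i,k}$. Identify $P_{i,k}$ with its set of colours $H(x)$, where $x=(i,k+1)$ is the source. Its maximal element is $\nu x=(i^*,k+h-1)$, and the following hold.
\begin{enumerate}
\item[(i)] If $x\preceq s$ and $x\not\preceq\tau s$, then $s\in H(x)$. The same is true if $s\preceq\nu x$ and $\tau^{-1}s\not\preceq\nu x$.
\item[(ii)] The order of the heap $H(x)$ is $\preceq$. If $s$ covers $s'$, then $\tau s\preceq s'$.
\item[(iii)] If $z\in H(x)$ lies over a minuscule node, then $H(x)\cap[z,\nu x]=H(z)\cap[z,\nu x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $M_0=Y_{i,k}$ and $M_{l+1}=M_l\prod_jA_{j,k+l+1}^{-u_{j,k+l}(M_l)}$. Then $M_l$ involves only variables with index $k+l$ or $k+l+1$, one for each node. On weights, each round acts by the product of the simple reflections in one parity class. The first $h$ rounds form a reduced word for $w_0$ \cite[V, \S6, Exercise 2]{Bou}. So the exponents $u_{j,k+l}(M_l)$, for $0\le l<h$ and $(j,k+l)\in\X$, are the numbers $\langle\omega_i,\beta^\vee\rangle$, $\beta>0$. While these are $0$ or $1$, the rounds consist of moves.

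If $\omega_i$ is not minuscule, we thus reach an exponent $\ge2$. If it is minuscule, all weights of $L(Y_{i,k})$ are extremal, so the module is thin. The rounds then give a word for $P_{i,k}$, with distinct colours listed by increasing level. In particular, $s\le t$ implies $s\preceq t$, and the second statement of (ii) holds. By Corollary \ref{c:moves}, the restriction to any subdiagram of type $A$ is a sum of fundamental and trivial modules. So each monomial has at most one factor per node.

For (i), make the moves along the path from $i$ to the node of $s$. The second statement is dual.

For (ii) in type $A_N$, note that $H(x)$ and the rectangle $[x,\nu x]$ both have $i(N+1-i)$ elements. They coincide, and the claim follows. In general, two elements incomparable in the heap are addable to a common ideal. Restricting to the path joining their nodes, we see from type $A$ that they are incomparable for $\preceq$.

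For (iii), let $Y_z$ be the variable with heap $H(z)$, and let $J=H(x)\setminus[z,\nu x]$. Only $z$ is addable to $J$, so the monomial of $J$ is $Y_zM^{-1}$ with $M$ dominant. Add the remaining elements of $H(x)$ one at a time. A variable with positive exponent keeps a positive exponent after multiplication by $M$. So, inductively, the same sequence is a sequence of moves from $Y_z$. This proves $H(x)\cap[z,\nu x]\subset H(z)$. In particular $\nu x\in H(z)$, and the dual statement gives the opposite inclusion.
\end{proof}

The rounds give the following elements of $P_{i,0}$ over minuscule nodes.
\begin{itemize}
\item $A_N$: the whole rectangle.
\item $D_N$, $i=1$: $(1,1)$, $(N-1,N-1)$, $(N,N-1)$, $(1,2N-3)$.
\item $D_N$, $i\ne1$: $(1,N-1)$, and the levels $1,3,\dots,2N-3$, alternately over $i$ and over the other spin node.
\item $E_6$: $(i,1)$, $(i^*,5)$, $(i,7)$, $(i^*,11)$.
\item $E_7$: $(7,1)$, $(7,9)$, $(7,17)$.
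\end{itemize}
Let $x=(i,k+1)$ and $x'=(j,k'+1)$. The condition $\tau x'\not\preceq\nu x$ means $\Delta>h-d(i^*,j)$. Comparing with the table, we find that the pair is admissible if and only if
\begin{equation}\label{e:ade}
\tau x'\in H(x)\qquad\text{or}\qquad\tau x'\not\preceq\nu x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:suff} in types $A,D,E$]
Let $x_u$ be the source of $P_u$. In both cases of \eqref{e:ade} we have $x_u\preceq\tau x_{u+1}$; in the second case this follows from Lemma \ref{l:min}(i). By \eqref{e:ade} and Lemma \ref{l:min}(iii), for $s\in[\tau x_{u+1},\nu x_u]$ we have
\begin{equation}\label{e:shift}
s\in H(x_u)\iff\tau^{-1}s\in H(x_{u+1}).
\end{equation}

Let $t\in H(x_v)$, $v>1$, be a target of $s\in H(x_1)$. Then $\tau t\prec s$. If $v=2$, then \eqref{e:shift} gives $\tau t\in H(x_1)$, and we take $p''=\tau t$.

Let $v\ge3$. Since $x_1\preceq\tau t\prec s$, the element $s$ covers some $s'\in H(x_1)$. For $1\le u<v$ we have
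$$\tau^ux_{u+1}\preceq\tau^{v-1}x_v\preceq\tau^{v-1}t\preceq\tau^2t\preceq\tau s\preceq s'.$$
Repeated use of \eqref{e:shift} gives $\tau^{1-u}s'\in H(x_u)$ for all $u\le v$. These elements form a chain descending from $s'$. Finally, $t\le\tau^{1-v}s'$ in $H(x_v)$ by Lemma \ref{l:min}(ii). So we take $p''=s'$.
\end{proof}

\subsection{Type $C_N$}
Fix $i$. For $n\in\Z$ and $1\le c<N$ define the colours
$$R_n(c)=(c,2N+1-i+2n-c),\quad S_n=(N,N-i+2n),\quad L_n(c)=R_{n+c-N-1}(c).$$
The arrows are
$$R_n(c)\to R_{n-1}(c),\ R_n(c-1),\ R_{n+1}(c+1);\qquad S_n\to S_{n-2},\ R_n(N-1).$$
Here $R_{n+1}(N)$ is read as $S_{n+2}$, and $R_n(0)$ is omitted. For $1\le n\le i$ put
$$w_n=L_n(i-n+1)\cdots L_n(N-1)\ S_n\ R_n(N-1)\cdots R_n(n).$$
The word $w_n$ is a sequence of moves from $Y_{i-n+1,n-1}Y^{-1}_{n-1,2N+1-i+n}$ to $Y_{i-n,n}Y^{-1}_{n,2N+2-i+n}$, where $Y_{0,k}=1$. It takes one entry of a column tableau of \cite{KS} from its smallest to its largest value. By (Q3), $P_{i,0}$ is the heap of $w_1\cdots w_i$.

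\begin{proof}[Proof of Theorem \ref{t:suff} in type $C$]
Let $P_1=P_{i,0}$. Call the colours $R_n(c)$ with $n\ge2$ and $S_n$ with $n\ge3$ \emph{deep}. We claim that no deep target is exposed.
\begin{itemize}
\item Let $p'$ be the letter $R_n(c)$ of $w_n$. If $n=1$, its only deep target is $R_2(c+1)$, read as $S_3$ for $c=N-1$, and this is linked to the preceding letter. If $n\ge2$, each target is linked to the preceding letter or to the letter $R_{n-1}(c-1)$ of $w_{n-1}$. Both lie below $p'$.
\item Let $p'=S_n$. If $n=1$, no target is deep. If $n\ge2$, the preceding letter has colour $R_{n-2}(N-1)$, which is linked to $S_n$ and $S_{n-2}$. Below it lies the letter $R_{n-1}(N-1)$ of $w_{n-1}$, which is linked to $R_n(N-1)$.
\item Let $p'=L_n(c)$ and $e=n+c-N-1$. If $e\le0$, no target is deep. If $e\ge1$, the colour of $p'$ already occurs in $w_e$, so no target is exposed.
\end{itemize}

The colours of $P_{j,\Delta}$ have level at least $\Delta+1+|j-c|$ over $c<N$, and at least $\Delta+N-j+2$ over $N$. So they are all deep if $\Delta\ge2N+4-i-j$. In an admissible sequence, any two terms either satisfy this inequality or belong to one run $(1,k),(1,k+2),(1,k+4),\dots$. It remains to treat a run.

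The heap $P_{1,2n}$ is the chain $L^n(1)\cdots L^n(N-1)\,S^n\,R^n(N-1)\cdots R^n(1)$, where
$$L^n(c)=(c,c+2n),\quad S^n=(N,N+1+2n),\quad R^n(c)=(c,2N+2-c+2n).$$
In $P_{1,0}$, the targets which occur in a later heap of the run and are not linked to the preceding letter are as follows.
\begin{itemize}
\item The target $L^2(N-1)$ of $S^0$ and the target $L^1(N-1)$ of $R^0(N-1)$. For these use the chain $L^2(N-1)<L^1(N-1)<L^0(N-1)$.
\item The target $L^n(c-1)$ of $R^0(c)$, where $n=N+2-c$. We have $L^n(c-1)<L^n(c)<L^{n-1}(c)$. The last element has the colour of $R^0(c)$, so it lies below the letter preceding $R^0(c)$. \qedhere
\end{itemize}
\end{proof}

\subsection{Types $F_4$ and $G_2$}
The following words are sequences of moves from the highest to the lowest monomial. By (Q3) they give the fundamental heaps.
\begin{align*}
F_4:\quad P_{1,0}&=1_2\,2_4\,3_6\,3_4\,4_7\,4_5\,2_6\,1_8\,3_8\,3_6\,2_{10}\,2_8\,1_{10}\,3_{12}\,3_{10}\,4_{13}\,4_{11}\,2_{12}\,3_{14}\,3_{12}\,2_{14}\,1_{16},\\
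P_{4,0}&=4_1\,3_2\,2_4\,1_6\,3_6\,4_7\,2_8\,3_{10}\,3_8\,4_{11}\,2_{10}\,1_{12}\,3_{12}\,2_{14}\,3_{16}\,4_{17};\\
G_2:\quad P_{1,0}&=1_3\,2_6\,2_4\,2_2\,1_5\,1_7\,2_{10}\,2_8\,2_6\,1_9,\\
P_{2,0}&=2_1\,1_4\,2_7\,2_5\,1_8\,2_{11}.
\end{align*}
They have $53$, $26$, $15$ and $7$ ideals, respectively. Apart from the targets of the source, the exposed targets are the following. We write $(p';t)$ when $t$ is exposed at $p'$, and for a repeated colour $p'$ is its first occurrence.
\begin{align*}
F_4:\quad P_{1,0}:\ &(2_4;3_6),\ (3_6;3_4,4_7),\ (3_4;2_6),\ (2_6;1_8),\\
&(2_{10};3_{12}),\ (2_8;1_{10}),\ (3_{12};4_{13}),\ (2_{14};1_{16});\\
P_{4,0}:\ &(3_2;2_4),\ (2_4;1_6,3_6),\ (3_6;4_7),\ (2_8;3_{10}),\ (3_{10};4_{11}),\\
&(3_8;2_{10}),\ (2_{10};1_{12}),\ (2_{14};3_{16}),\ (3_{16};4_{17});\\
G_2:\quad P_{1,0}:\ &(2_6;2_4),\ (2_4;2_2,1_7),\ (2_2;1_5),\ (1_7;2_{10});\\
P_{2,0}:\ &(1_4;2_7),\ (2_7;2_5),\ (2_5;1_8),\ (1_8;2_{11}).
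\end{align*}

\begin{proof}[Proof of Theorem \ref{t:suff} in types $F_4$ and $G_2$]
We list the exposed targets that can occur in a later heap of an admissible sequence. The targets of the source never do.

\emph{Type $F_4$, $P_1=P_{1,0}$.} The later heaps are $P_{1,\Delta}$ with $\Delta=4$ or $\Delta\ge8$, and $P_{4,\Delta}$ with $\Delta=8$ or $\Delta\ge12$. The occurrences are $3_{12}$ in $P_{1,4}$; all of $3_{12},1_{10},4_{13},1_{16}$ in $P_{1,8}$; $4_{13}$ in $P_{4,12}$; and $1_{16}$ in $P_{1,14}$. So either $P_2=P_{1,4}$, or $P_2=P_{1,10}$ and $P_3=P_{1,14}$.

In both cases $P_2$ contains $1_{12}$, which is linked to $1_{16}$ and to $1_8<2_{14}$. This settles $1_{16}$. Now let $P_2=P_{1,4}$. Its source $1_6$ is linked to $1_{10}$ and to $1_2<2_8$, which settles $1_{10}$. Its element $3_{12}$ lies above every later $3_{12}$ and $4_{13}$, and below its second $3_{10}$. The latter is linked to $3_8$, and $3_8<2_{10}<3_{12}$ in $P_1$. This settles $3_{12}$ and $4_{13}$.

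\emph{Type $F_4$, $P_1=P_{4,0}$.} The later heaps are $P_{1,\Delta}$ with $\Delta=8$ or $\Delta\ge12$, and $P_{4,\Delta}$ with $\Delta=12$ or $\Delta\ge16$. The occurrences are $3_{16}$ in $P_{1,8}$ and $P_{1,12}$, and $4_{17}$ in $P_{1,12}$ and $P_{4,16}$. Each forces $P_2=P_{1,8}$. In this heap $4_{15}<3_{16}$, and $3_{16}$ lies below the second $3_{14}$. Now $4_{17}$ is linked to $4_{15}$, and $3_{14}$ is linked to $3_{12}$, where $3_{12}<2_{14}<3_{16}$ in $P_1$. This settles both targets.

\emph{Type $G_2$.} For $P_1=P_{1,0}$ the only occurrence is $2_{10}$ in $P_2=P_{1,6}$. It lies below an element $2_8$ of $P_2$, which is linked to the first $2_6<1_7$. For $P_1=P_{2,0}$ the only occurrence is $2_{11}$ in $P_2=P_{1,7}$. It lies below the element $2_9$ of $P_2$, which is linked to $2_7<1_8$.
\end{proof}

\section{Tame representations}\label{s:tame}

\subsection{The case of two factors}

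\begin{lemma}\label{l:obst}
Let $L(Y_{i,k}Y_{j,k'})$ be tame, with $k\le k'$. Let $J$ be an ideal of $P_{i,k}$ which avoids the \emph{blocking colour} $(j,k'-r_j)$. Then no element of $J$ is linked to an element of $P_{j,k'}$.
\end{lemma}
\begin{proof}
Let $m=Y_{i,k}Y_{j,k'}$. We have $\pi_s(Y_{j,k'})\ge0$ unless $s$ is the blocking colour. So a linear extension of $J$ is legal for $m$, and $J$ is an ideal of $P(m)$. By Lemma \ref{l:seg}, so is $P_{j,k'}$. If $J\neq\emptyset$, each of the two has a unique minimal element. These are different because $m$ is squarefree. Hence the ideals are disjoint, so their elements are incomparable and therefore unlinked.
\end{proof}

\begin{prop}\label{p:pairs}
If $L(Y_{i,k}Y_{j,k'})$ is tame, with $k\le k'$, then the pair is admissible.
\end{prop}
\begin{proof}
Type $B$ is contained in \cite[Theorem 5.2]{BM}. In the other types, $i$ and $j$ are listed nodes by Lemmas \ref{l:seg}, \ref{l:min} and (Q3). Suppose the pair is not admissible, and shift so that $k=0$. The two variables are distinct, since the monomial is squarefree. To \emph{double} a word means to replace each letter $(c,l)$ by $(c,l+2)(c,l)$.

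\emph{Types $A,D,E$.} Let $x,x'$ be the two sources. By \eqref{e:ade}, the blocking colour $\tau x'$ is not in $H(x)$, and $\tau x'\preceq\nu x$. Lemma \ref{l:min}(i) then gives $x'\preceq\nu x$. On a maximal chain of $H(x)$, take the first $s$ with $x'\preceq s$. It is not $x$, and it covers some $s'$ with $x'\not\preceq s'$. Since $\tau s\preceq s'$, we get $x'\not\preceq\tau s$. So $s\in H(x')$, contrary to Lemma \ref{l:obst}.

In the remaining types we may assume $i\ge j$, by Lemma \ref{l:dual}.

\emph{Type $C$.} We have $\Delta\le2N+2-i-j$, and $\Delta+i-j$ is even and positive. The ideal $w_1$ of $P_{i,0}$ contains $R_1(c)$ for all $c<N$. It avoids the blocking colour unless $i=j<N$ and $\Delta=2$. Outside that case we contradict Lemma \ref{l:obst} as follows.
\begin{itemize}
\item If $j=N$, then $\Delta=2$, and $(N-1,6)\in P_{N,2}$ is linked to $R_1(N-1)=(N-1,4)$.
\item If $j<N$, then $P_{j,\Delta}$ contains $(c,\Delta+c-j+1)$ for $j\le c<N$. If $\Delta+i-j\ge4$, this equals $R_1(c)$ for $c=N+1-(\Delta+i-j)/2$. If $\Delta+i-j=2$, it is linked to $R_1(c)$ for $c=N-1$.
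\end{itemize}

There remains $Y_{i,0}Y_{i,2}$ with $2\le i<N$. The double of
$$L_1(i)\cdots L_1(N-1)\,L_2(i-1)\cdots L_2(N-2)$$
is a sequence of moves. Its result has no factor over $N-1$, and has the factors $Y_{N,N-i}Y_{N,N-i+2}$ over $N$. The two moves over $N$ then produce $Y_{N-1,N-i+3}^2$, a contradiction.

\emph{Types $F_4$ and $G_2$.} For $Y_{4,0}Y_{4,2}$ in $F_4$, the double of $4_1\,3_2\,2_4\,1_6\,3_6\,4_7\,2_8$ is a sequence of moves producing $Y_{3,9}^2$. For $Y_{2,0}Y_{2,2}$ in $G_2$, the double of $2_1\,1_4$ produces $Y_{2,6}^2$. The other non-admissible pairs are listed below. In each case the colour shown occurs in both heaps, and the ideal it generates in $P_{i,0}$ avoids the blocking colour. This contradicts Lemma \ref{l:obst}.
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|c|l}
type&$(i,j)$&values of $\Delta$ and common colour\\\hline
$F_4$&$(1,1)$&$2,6,8$: $2_{14}$;\quad $14$: $1_{16}$\\
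&$(4,1)$&$0$: $3_4$ is not needed, take $3_2$'s successor $2_4$;\quad $2,4,6,10,12$: $3_{16}$\\
&$(4,4)$&$4,6,8,10,14$: $3_{\Delta+2}$;\quad $16$: $4_{17}$\\\hline
$G_2$&$(1,1)$&$2,4,8$: $2_{10}$\\
&$(2,1)$&$1,3,5,9$: $2_{11}$\\
&$(2,2)$&$4,6,10$: $2_{\Delta+1}$
\end{tabular}
\end{center}
For $(i,j)=(4,1)$ and $\Delta=0$ the common colour used is $2_4$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{t:main}
Let $\g$ be any simple Lie algebra, and let $m=\prod_{t=1}^TY_{i_t,k_t}$, where $(i_t,k_t)\in\X$ and $k_1\le\dots\le k_T$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L(m)$ is tame.
\item[(ii)] $L(m)$ is thin.
\item[(iii)] The sequence $(i_t,k_t)$ is admissible.
\end{enumerate}
In this case $L(m)$ is special and anti-special, and
$$\chi_q(L(m))=m\sum_{(J_1,\dots,J_T)}\ \prod_{t=1}^T\ \prod_{p\in J_t}A_{\bar p}^{-1}.$$
The sum is over the tuples of ideals $J_t\subset P_{i_t,k_t}$ such that, for all $u<v$, every element of $P_{i_v,k_v}$ linked to an element of $J_u$ belongs to $J_v$.
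\end{thm}
\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem \ref{t:equiv}, and (iii) implies (i) by Theorem \ref{t:suff}. Assume (i). By Lemma \ref{l:seg}, every factor and every pair of consecutive factors gives a tame module. Then Lemma \ref{l:min}, (Q3) and Proposition \ref{p:pairs} give (iii).

Lemma \ref{l:seg} also gives $P(m)=P_{i_T,k_T}*\dots*P_{i_1,k_1}$, and the ideals of this heap are the stated tuples. The remaining assertions follow from Theorem \ref{t:equiv} and Corollary \ref{c:moves}.
\end{proof}

Together with Section \ref{s:red}, this lists all tame irreducible modules. In type $E_8$, for instance, only the trivial one is tame.

{\bf Example.} In type $G_2$ take $m=Y_{2,0}Y_{1,7}$. The seven ideals of the chain $P_{2,0}$ are compatible with $15,15,14,9,9,7,2$ ideals of $P_{1,7}$, respectively. So $L(m)$ is thin of dimension $71$.

\section{Twisted algebras}\label{s:tw}

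Let $\g$ be simply laced, let $\sigma$ be a diagram automorphism of order $r>1$, and let $\omega$ be a primitive $r$-th root of unity. We use the Drinfeld generators of the twisted algebra, see \cite{CP,H10}. They are indexed by $I$ and satisfy $x^\pm_{\sigma i,n}=\omega^nx^\pm_{i,n}$ and $\phi^\pm_{\sigma i}(z)=\phi_i^\pm(\omega z)$. After rescaling, the relations \eqref{e:rel} become
\begin{align*}
[h_{j,n},x^\pm_{i,l}]&=\pm\frac1n\sum_{e\in\Z/r}\omega^{-en}[nc_{\sigma^ej,i}]_q\,x^\pm_{i,n+l},\\
[x^+_{i,n},x^-_{j,l}]&=\sum_{e\in\Z/r}\delta_{\sigma^ei,j}\,\omega^{el}\,\frac{\phi^+_{i,n+l}-\phi^-_{i,n+l}}{q-q^{-1}} .
\end{align*}
A monomial $M$ now stands for the folded $\ell$-weight $\prod_e\psi^M_{\sigma^ei}(\omega^{-e}z)$. The irreducible modules are the highest $\ell$-weight modules $L^\sigma(m)$ with $m$ dominant \cite{CP,H10}.

Folding identifies $Y_{i,a}$ with $Y_{\sigma i,\omega a}$. The map $\zeta(i,a)=(\sigma i,\omega a)$ generates a group of order $r$, which permutes the blocks freely because $q$ is not a root of unity. Choose one block in each orbit, and call a monomial \emph{reduced} if it involves only the chosen blocks. Every irreducible module is $L^\sigma(m)$ for a unique reduced $m$.

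\begin{thm}\label{t:tw}
Let $m$ be dominant and reduced. Then $L^\sigma(m)$ is tame if and only if it is thin, and if and only if $L(m)$ is tame. In that case its $\ell$-weights are the foldings of the monomials of $\chi_q(L(m))$.
\end{thm}
\begin{proof}
The proof of Theorem \ref{t:equiv} uses only Lemma \ref{l:split}, formulas \eqref{e:pi}, \eqref{e:gamma}, \eqref{e:ef}, and the independence of the $A_s$. We check these, with colours taken from the chosen blocks.

Folding is injective on reduced monomials. For reduced $M$, the folded $\ell$-weight has a pole of order $\pi_s(M)$ at a chosen colour $s$. So the pole counts in \eqref{e:pi} and the independence of the $A_s$ are unchanged.

If $\sigma i\ne i$, the coefficient in $[h_{i,\pm1},x_{i,l}^\pm]$ is, up to sign, $[2]_q$ or $[2]_q+1$, and hence nonzero. If $\sigma i=i$, only the modes divisible by $r$ are nonzero, and we use $\C[X^{\pm r}]$ and $h_{i,\pm r}$ instead. In both cases Lemma \ref{l:split} holds with the folded $A_{i,a}$. The resulting operators satisfy $e_{\zeta s}=e_s$ and $f_{\zeta s}=f_s$. The second displayed relation then gives \eqref{e:ef} for chosen colours.

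Finally, $\gamma_{st}$ is replaced by $\prod_e\gamma_{s,\zeta^et}$. These constants satisfy \eqref{e:gamma}, because $\gamma$ is $\zeta$-invariant and $\prod_{e\ne0}\gamma_{s,\zeta^es}=1$.

Thus Theorem \ref{t:equiv} holds for $L^\sigma(m)$, with the same legal words as for $L(m)$. The theorem follows.
\end{proof}

\end{document}
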